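\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cls}[1]{\ensuremath{\mathcal #1}}
\newcommand{\W}[1]{\text{$\textup{W}[#1]$}}
\newcommand{\pEmb}{\ensuremath{p\textsc{-Emb}}}
\newcommand{\tw}{\textup{tw}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{The Hardness of Embedding Triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The dichotomy conjecture for the parameterized embedding problem predicts
that finding patterns from a class $\cls K$ as subgraphs is $\W1$-hard
whenever $\cls K$ has unbounded treewidth.

We prove this for every class of triangulations of a fixed closed surface,
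and hence for every class of maximal planar graphs. Nothing is assumed about
the degrees or the shape of the patterns. The bound is tight: under the
Exponential Time Hypothesis, the optimal exponent for each such pattern is
proportional to its treewidth. We also prove the conjecture for classes of
flag triangulations of arbitrary closed manifolds that have bounded degree
or exclude a minor.
\end{abstract}

\section{Introduction}

An \emph{embedding} of a graph $G$ into a graph $H$ is an injective map
$V(G)\to V(H)$ that sends edges to edges. Finding paths, cycles and cliques
are all special cases of finding an embedding, and one would like to know
which patterns $G$ make the task hard. For a class $\cls K$ of graphs, the
question is expressed by the following problem.
\begin{center}
\fbox{\parbox{11.5cm}{$\pEmb(\cls K)$\\[1mm]
\begin{tabular}{rl}
\textit{Instance:} & A pattern $G\in\cls K$ and a target graph $H$.\\
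\textit{Parameter:} & $|G|$.\\
\textit{Problem:} & Is there an embedding of $G$ into $H$?
\end{tabular}}}
\end{center}
If $\cls K$ has bounded treewidth, the problem is fixed-parameter
tractable~\cite{plevoi,ayz}. Grohe~\cite{gro} conjectured the converse; see
also~\cite{cgl}.

\medskip
\noindent\textbf{Dichotomy Conjecture.} If $\cls K$ is recursively enumerable
and has unbounded treewidth, then $\pEmb(\cls K)$ is $\W1$-hard.

\medskip
Dichotomies are known for homomorphisms~\cite{gro}, for induced
subgraphs~\cite{ctw} and for counting subgraphs~\cite{curmar}. If the
vertices of the pattern carry distinct colors, there are nearly tight lower
bounds in terms of treewidth, both under the Exponential Time Hypothesis
(ETH)~\cite{marx10} and for circuits of bounded depth~\cite{lrr}. These
bounds carry over to an uncolored pattern through its core, the smallest
subgraph to which it has a homomorphism (see~\cite{dalvas}). When the core is
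small, the pattern can fold into the target in unintended ways, and hardness
has been proved for particular families. Lin~\cite{lin} did so for complete
bipartite graphs, and Chen, Grohe and Lin~\cite{cgl} for grids and walls.
Bringmann and Slusallek~\cite{brislu} constructed particular bipartite
patterns whose exponent essentially matches the treewidth bound.

\subsection*{Our contribution}
We verify the conjecture on a whole family of pattern classes, defined by a
topological condition alone.

\begin{theorem}\label{thm:main}
Let $\cls K$ be a recursively enumerable class of graphs of unbounded
treewidth. Then $\pEmb(\cls K)$ is $\W1$-hard in each of the following cases.
\begin{enumerate}
\item[(i)] The graphs in $\cls K$ are triangulations of a fixed closed
  surface. In particular, they may be arbitrary maximal planar graphs.
\item[(ii)] The graphs in $\cls K$ are flag triangulations of closed
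  manifolds, and $\cls K$ has bounded degree or excludes a minor.
\end{enumerate}
\end{theorem}

Cores do not give this result. A maximal planar graph that is $3$-colorable
or contains $K_4$ has a core with at most four vertices. The proofs for
grids and walls use the coordinates and distances of those graphs, whereas a
triangulation may have unbounded degree and no recognizable local structure.

In case (i) we determine the exponent of each single pattern up to a constant
factor. Color coding~\cite{ayz} finds a fixed pattern of treewidth $t$ in an
$n$-vertex graph in time $O(n^{t+1}\log n)$.

\begin{theorem}\label{thm:tight}
For every closed surface there is a $\delta>0$ such that the following holds
for every triangulation $G$ of that surface whose treewidth $t$ is large
enough. Whether $G$ embeds into an $n$-vertex graph cannot be decided
\begin{enumerate}
\item[(i)] in time $O(n^{\delta t})$, unless ETH fails;
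\item[(ii)] by circuits of constant depth and size $O(n^{\delta t})$.
\end{enumerate}
\end{theorem}

Both theorems rest on a construction that applies to any graph containing a
suitable closed pseudomanifold (Theorem~\ref{thm:general}). The rest of the
graph is arbitrary, as long as it adds no simplices at the vertices that we
use.

We take two ideas from~\cite{cgl}. One is to replicate a part of the pattern
and keep a single copy of the remainder. The other is that shortest odd
cycles, here triangles, cannot collapse when the target is projected back
onto the pattern. The labels on the copies follow Marx's Grid Tiling
problem~\cite{marx07}. Unlike~\cite{cgl}, we do not locate the individual
vertices of an embedded pattern. We use a local form of the classical degree
modulo~$2$ of a map between closed manifolds. A closed surface in the target
covers the replicated part at most twice, and with the same parity
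everywhere. If the parity is odd, the surface spells out a clique. If it is
even, the surface either avoids the replicated part or is too small.

We do not settle the Dichotomy Conjecture, nor its restriction to all planar
graphs or to all graphs of bounded degree.

\subsection*{Organization of the paper}
Section~\ref{sec:pre} fixes terminology and states the results that we cite.
Section~\ref{sec:lattice} introduces lattices, the parts of a pattern that
will be replicated. Section~\ref{sec:reduction} contains the reduction and
the general hardness theorem. We apply it to triangulations in
Section~\ref{sec:tri}, and list open problems in Section~\ref{sec:con}.

\section{Preliminaries}\label{sec:pre}

Graphs are finite and simple, $[n]=\{1,\dots,n\}$, and $\tw(G)$ is the
treewidth of $G$. The \emph{$(k\times k)$-grid} has the vertex set
$[k]\times[k]$, and two vertices are adjacent if they differ by one in one
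coordinate and agree in the other. A graph $M$ is a \emph{minor} of $G$ if
there are disjoint nonempty connected \emph{branch sets} $X_p\subseteq V(G)$,
for $p\in V(M)$, such that an edge joins $X_p$ and $X_q$ whenever
$pq\in E(M)$. It is an \emph{induced minor} if, moreover, no other two branch
sets are joined by an edge.

Surfaces and manifolds are connected, and they are \emph{closed} if they are
compact and have no boundary. A \emph{triangulation} of a closed surface is
the graph of a simplicial complex homeomorphic to that surface. The
triangles of the complex are its \emph{faces}. The graph may contain further
triangles that are not faces. The triangulations of the sphere are the
maximal planar graphs with at least four vertices. A graph is a \emph{flag
triangulation} of a closed manifold of dimension $d\ge2$ if the complex of
all its cliques is homeomorphic to that manifold.

We use three facts about grids.

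\begin{theorem}[Demaine and Hajiaghayi~\cite{demhaj}]\label{thm:linear}
For every graph $F$ there is a constant $c$ such that every $F$-minor-free
graph of treewidth at least $cr$ has the $(r\times r)$-grid as a minor.
\end{theorem}

\begin{theorem}[\cite{fgt,aakst} and \cite{kor}]\label{thm:induced}
If a class of graphs of unbounded treewidth excludes a minor or has bounded
degree, then every grid is an induced minor of some graph in the class.
\end{theorem}

\begin{theorem}[Geelen, Richter and Salazar~\cite{grs}]\label{thm:disc}
Let $n\ge s(r+1)$. If the $(n\times n)$-grid is embedded in a surface of
Euler genus less than $s^2$, then some $(r\times r)$-subgrid lies in a closed
disc whose boundary is the boundary cycle of that subgrid.
\end{theorem}

For $\W1$ and fpt-reductions we refer to~\cite{book}. The problem of deciding
whether an $N$-vertex graph has a $k$-clique is $\W1$-hard when parameterized
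by $k$. Under ETH there is an $\varepsilon>0$ such that, for every large
fixed $k$, it cannot be solved in time $O(N^{\varepsilon k})$. This follows
from the usual reduction from $3$-coloring that splits the vertices into $k$
groups~\cite{chkx,book}. Finally, Rossman~\cite{ros} proved that circuits of
constant depth for this problem need size $\Omega(N^{k/4})$.

\section{Pseudomanifolds and Lattices}\label{sec:lattice}

Fix a dimension $d\ge2$. A \emph{simplex} of a graph is a clique with $d+1$
vertices, and a \emph{ridge} of a simplex is a subset with $d$ elements. Two
simplices are \emph{adjacent} if they share a ridge. Nothing is lost by
thinking of $d=2$, where simplices are triangles and ridges are edges.

\begin{definition}\label{def:pseudo}
A \emph{pseudomanifold} in a graph $G$ is a nonempty set $\Sigma$ of
simplices of $G$, called its \emph{facets}, such that
\begin{enumerate}
\item[(M1)] every ridge of a facet lies in exactly two facets;
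\item[(M2)] $\Sigma$ is connected under adjacency.
\end{enumerate}
The vertices and edges of $\Sigma$ are those contained in its facets.
\end{definition}

\begin{definition}\label{def:flat}
Let $\Sigma$ be a pseudomanifold in $G$. A vertex $v$ of $\Sigma$ is
\emph{flat} if
\begin{enumerate}
\item[(F1)] every simplex of $G$ that contains $v$ is a facet of $\Sigma$;
\item[(F2)] the facets that contain $v$ are connected under adjacency.
\end{enumerate}
The \emph{flat part} of $(G,\Sigma)$ is the graph consisting of the flat
vertices and the edges of $\Sigma$ between them.
\end{definition}

\begin{example}\label{ex:flat}
The faces of a triangulation of a closed surface form a pseudomanifold, with
$d=2$. A vertex is flat exactly if every triangle through it is a face. It
remains flat when we add any vertices and edges to the graph that create no
new triangle through it.
\end{example}

\begin{definition}\label{def:lattice}
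Let $k\ge2$. A \emph{$k$-lattice} of $(G,\Sigma)$ is a set $S$ of flat
vertices, partitioned into nonempty \emph{cells} $C_{ij}$, for $i,j\in[k]$,
and single vertices called \emph{joints}, with the following properties.
Adjacency of vertices refers to the flat part.
\begin{enumerate}
\item[(L1)] Each cell is connected, and no edge joins two different cells.
\item[(L2)] There is one joint for each edge of the $(k\times k)$-grid. It
  has exactly two neighbors in $S$, one in each of the two cells indexed by
  the ends of that edge.
\item[(L3)] Each cell meets a facet that has exactly one vertex in $S$.
\item[(L4)] Fewer than half of the facets of $\Sigma$ meet $S$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:lattice}
Suppose that the flat part of $(G,\Sigma)$ has the $(16k\times16k)$-grid as
an induced minor, and let $F_0$ be a facet. Then $(G,\Sigma)$ has a
$k$-lattice disjoint from $F_0$.
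\end{lemma}

\begin{proof}
We work in the flat part. Let $X_p$ be the branch sets. We first construct a
set $S$ that satisfies (L1)--(L3) from the positions $p\in[2,8k-2]^2$.

For each center $c=(8i-4,8j-4)$, where $i,j\in[k]$, let $K_c$ be the union of
the branch sets at the positions $c+(s,0)$ and $c+(0,s)$ with $|s|\le2$. If
$c$ and $c'$ are consecutive centers in a row or column, then three positions
lie between these two crosses. Take a shortest path from $K_c$ to $K_{c'}$
whose inner vertices lie in the corresponding three branch sets. The minor is
induced, so this path has at least three inner vertices. Its second inner
vertex becomes a joint. We add the first inner vertex to $K_c$ and the
remaining ones to $K_{c'}$. After this has been done for all consecutive
centers, the enlarged crosses are the cells. Conditions (L1) and (L2) hold
because the paths are shortest and the minor is induced.

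For (L3), consider the connected set
\[
Y=X_{c+(1,1)}\cup X_{c+(2,1)}\cup X_{c+(2,2)}.
\]
It is disjoint from $S$, and all its neighbors in $S$ lie in $K_c$. Some
vertex of $X_{c+(1,1)}$ has a neighbor in $K_c$, while no vertex of
$X_{c+(2,2)}$ has a neighbor in $S$. Hence $Y$ contains an edge $xx'$ such
that $x$ has a neighbor in $K_c$ and $x'$ has none in $S$. Among the facets
through $x$, one meets $K_c$, and one contains $x'$ and therefore avoids $S$.
Adjacent facets differ in a single vertex. So by (F2) some facet through $x$
has exactly one vertex in $S$, and this vertex lies in $K_c$.

Now carry out the construction in each of the four quadrants of the grid. The
four resulting sets are pairwise disjoint and nonadjacent, so every facet
meets at most one of them. At least three of them avoid $F_0$, and one of
those three meets at most a third of the facets. This gives (L4).
\end{proof}

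\section{From Clique to Embedding}\label{sec:reduction}

Throughout this section, $\Sigma$ is a pseudomanifold in $G$, the set $S$ is
a $k$-lattice of $(G,\Sigma)$, and $H$ is a graph with vertex set $[N]$. Put
\[
R_{ii}=\{(a,a)\mid a\in[N]\}
\qquad\text{and}\qquad
R_{ij}=\{(a,b)\mid ab\in E(H)\}\quad\text{for $i\ne j$}.
\]

\begin{definition}\label{def:product}
The graph $P=P(G,\Sigma,S,H)$ has the following vertices:
\begin{itemize}
\item every $v\in V(G)\setminus S$; these vertices are called \emph{fixed};
\item a copy of $v$ with label $(a,b)$, for every $v\in C_{ij}$ and
  $(a,b)\in R_{ij}$;
\item a copy of $v$ with label $a$, for every joint $v$ and $a\in[N]$.
\end{itemize}
Let $\pi:V(P)\to V(G)$ be the natural projection. Two vertices $x,y$ of $P$
are adjacent if $\pi(x)\pi(y)\in E(G)$, subject to the following restrictions
when $\pi(x)\pi(y)$ is an edge of $\Sigma$ with both ends in $S$.
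\begin{enumerate}
\item[(P1)] If both ends lie in a cell, then $x$ and $y$ have the same label.
\item[(P2)] If $\pi(x)$ is a joint between $C_{ij}$ and $C_{i,j+1}$, then the
  label of $x$ is the first entry of the label of $y$.
\item[(P3)] If $\pi(x)$ is a joint between $C_{ij}$ and $C_{i+1,j}$, then the
  label of $x$ is the second entry of the label of $y$.
\end{enumerate}
\end{definition}

The graph $P$ has at most $|V(G)|\cdot N^2$ vertices, and its fixed vertices
induce $G\setminus S$. A set of vertices of $P$ lies \emph{over} its image
under $\pi$. Since $\pi$ is a homomorphism, every simplex of $P$ lies over a
simplex of $G$. By (F1), the latter is a facet of $\Sigma$ if it meets $S$.

\begin{lemma}\label{lem:complete}
If $H$ has a $k$-clique, then there is an embedding $h$ of $G$ into $P$ such
that $\pi\circ h$ is the identity.
\end{lemma}

\begin{proof}
Let $a_1,\dots,a_k$ form a clique. On $C_{ij}$ use the label $(a_i,a_j)$. On
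a joint between $C_{ij}$ and $C_{i,j+1}$ use $a_i$, and on a joint between
$C_{ij}$ and $C_{i+1,j}$ use $a_j$. Map every other vertex to itself.
\end{proof}

For the converse we study an arbitrary pseudomanifold $\Gamma$ in $P$, of the
same dimension $d$. A vertex of $P$ is \emph{used} if it is a vertex of
$\Gamma$. For a facet $F$ of $\Sigma$, let $\mu(F)$ be the number of facets
of $\Gamma$ over $F$, and let $\mu_x(F)$ be the number of those that contain
the vertex $x$.

\begin{lemma}\label{lem:fill}
For every cell $C$ there is a set $L(C)$ of at most two labels such that, for
each $v\in C$, the used copies of $v$ are exactly those with a label in
$L(C)$. Moreover, $\mu(F)=|L(C)|$ for every facet $F$ that meets $C$, and
$\mu(F)\le2$ for every facet $F$ that meets $S$.
\end{lemma}

\begin{proof}
Let $x$ be a copy of $v\in C$, and let $F$ be a facet through $v$. By (L1)
and (L2), the set $F\cap S$ is either contained in $C$ or consists of $v$ and
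one joint. In both cases the label of $x$ determines the other labels. So $P$
has exactly one simplex $F^x$ over $F$ that contains $x$.

Suppose that $F^x\in\Gamma$, and let $F'$ be a facet through $v$ adjacent to
$F$. Their common ridge $\rho$ contains $v$. The ridge of $F^x$ over $\rho$
contains $x$, and by (M1) it lies in a second facet of $\Gamma$. By (F1) and
(M1), this facet lies over $F$ or over $F'$. It cannot lie over $F$, since
$F^x$ is unique. Hence $(F')^x\in\Gamma$. By (F2) we conclude that, if $x$ is
used, then $F^x\in\Gamma$ for \emph{every} facet $F$ through $v$.

In particular, if $x$ is used, then so is the copy with the same label of
every neighbor of $v$ in $C$ along an edge of $\Sigma$. As $C$ is connected,
all its vertices have the same set $L(C)$ of used labels. It also follows
that $\mu(F)=|L(C)|$ whenever $F$ meets $C$.

Next let $F$ have exactly one vertex in $S$. The other vertices of $F$ are
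fixed, and they form a ridge of every simplex over $F$. So $\mu(F)\le2$ by
(M1). With (L3) this gives $|L(C)|\le2$. Finally, a facet that meets $S$
either meets a cell or has exactly one vertex in $S$, because joints are
pairwise nonadjacent in $\Sigma$.
\end{proof}

\begin{lemma}\label{lem:parity}
Let $x$ be a copy of $v\in S$. Then $\mu_x(F)$ has the same parity for all
facets $F$ through $v$. Furthermore, $\mu(F)$ has the same parity for all
facets $F$ that meet $S$.
\end{lemma}

\begin{proof}
By (F2), it suffices for the first claim to compare adjacent facets $F,F'$
through $v$. Let $\rho$ be their common ridge. Consider the facets of
$\Gamma$ that contain $x$ and lie over $F$ or $F'$. Each of them has exactly
one ridge over $\rho$, and this ridge contains $x$. Each such ridge lies in
exactly two facets of $\Gamma$, both of which lie over $F$ or $F'$. So the
facets under consideration are matched in pairs, and $\mu_x(F)+\mu_x(F')$ is
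even.

Summing over the copies $x$ of $v$, we see that $\mu$ has constant parity on
the facets through $v$. The second claim follows because $S$ is connected by
edges of $\Sigma$, and each of these edges lies in a facet.
\end{proof}

\begin{proposition}\label{prop:sound}
If $H$ has no $k$-clique, then every pseudomanifold $\Gamma$ in $P$ with
$|\Gamma|\ge|\Sigma|$ uses only fixed vertices.
\end{proposition}

\begin{proof}
Suppose that $\Gamma$ uses a vertex over $S$. We distinguish two cases
according to the parity given by Lemma~\ref{lem:parity}.

\medskip
\noindent\textit{Case 1: $\mu$ is odd on the facets that meet $S$.}
By Lemma~\ref{lem:fill}, each cell $C_{ij}$ has exactly one used label
$(a_{ij},b_{ij})\in R_{ij}$.

Let $v$ be a joint, and let $u$ and $w$ be its two neighbors from (L2).
Choose a facet $F$ containing $u,v$ and a facet $F'$ containing $v,w$. There
is exactly one facet of $\Gamma$ over $F$. Let $x$ be its vertex over $v$.
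Then $x$ is adjacent to the used copy of $u$, and $\mu_x(F)=1$. By
Lemma~\ref{lem:parity}, $\mu_x(F')$ is odd and hence positive. So $x$ is also
adjacent to the used copy of $w$.

By (P2) and (P3), it follows that $a_{ij}=a_i$ depends only on $i$ and that
$b_{ij}=b_j$ depends only on $j$. The definition of $R_{ii}$ gives $a_i=b_i$.
The definition of $R_{ij}$ then gives $a_ia_j\in E(H)$ for $i\ne j$. Thus $H$
has a $k$-clique, a contradiction.

\medskip
\noindent\textit{Case 2: $\mu$ is even on the facets that meet $S$.}
Let $\Gamma'$ be the set of facets of $\Gamma$ that have a vertex over $S$.
It is nonempty, and we claim that it is closed under adjacency in $\Gamma$.

Take a member of $\Gamma'$, lying over $F$ say, and one of its ridges. If the
ridge has a vertex over $S$, then the other facet of $\Gamma$ on this ridge
belongs to $\Gamma'$ as well. Otherwise the ridge consists of fixed vertices,
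so it lies in every facet of $\Gamma$ over $F$. As $\mu(F)$ is positive and
even, there are two such facets. They are the two facets of $\Gamma$ on this
ridge, and both belong to $\Gamma'$. This proves the claim.

By (M2) we get $\Gamma=\Gamma'$. Lemma~\ref{lem:fill} and (L4) now yield
\[
|\Gamma|=\sum_{F\in\Sigma,\ F\cap S\ne\emptyset}\mu(F)
\le 2\cdot\big|\{F\in\Sigma\mid F\cap S\neq\emptyset\}\big|<|\Sigma|,
\]
which is again a contradiction.
\end{proof}

\begin{theorem}\label{thm:general}
Let $\cls K$ be a recursively enumerable class of graphs. Suppose that for
every $r$ some $G\in\cls K$ contains a pseudomanifold $\Sigma$, of some
dimension $d\ge2$, such that the flat part of $(G,\Sigma)$ has the
$(r\times r)$-grid as an induced minor. Then $\pEmb(\cls K)$ is $\W1$-hard.
\end{theorem}

\begin{proof}
Let $(H,k)$ be an instance of the clique problem, with $k\ge2$. We enumerate
$\cls K$ and search each graph exhaustively until we find $G$, $\Sigma$ and a
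$k$-lattice $S$. The search ends by Lemma~\ref{lem:lattice}, and it depends
only on $k$. We output $G$ and $P=P(G,\Sigma,S,H)$.

If $H$ has a $k$-clique, then $G$ embeds into $P$ by
Lemma~\ref{lem:complete}. Suppose that $H$ has none, but that there is an
embedding of $G$ into $P$. This embedding maps the pseudomanifolds of $G$
with $|\Sigma|$ facets injectively to such pseudomanifolds of $P$. By
Proposition~\ref{prop:sound}, all the images lie in $G\setminus S$. But
$G\setminus S$ has fewer such pseudomanifolds than $G$, since it does not
contain $\Sigma$. This is a contradiction.
\end{proof}

\section{Manifolds and Surfaces}\label{sec:tri}

\subsection{Flag triangulations}

\begin{proof}[Proof of Theorem~\ref{thm:main}~(ii)]
Let $G$ be a flag triangulation of a closed $d$-manifold, and let $\Sigma$ be
the set of all its simplices. It is a standard fact that a triangulated
closed manifold satisfies (M1) and (M2), and that so does the link of each of
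its vertices, one dimension lower. Hence (F2) holds at every vertex, and (F1)
holds by the choice of $\Sigma$. So the flat part is all of $G$. Now apply
Theorems~\ref{thm:induced} and~\ref{thm:general}.
\end{proof}

\subsection{Triangulations of a fixed surface}

In this subsection $d=2$, and the pseudomanifold of a triangulation is its
set of faces. A general triangulation may have no flat vertex at all, because
of triangles that are not faces. Such a triangle either separates the graph
or is noncontractible. We deal with separating triangles by passing to a
$4$-connected piece, and with noncontractible ones by staying inside a disc.

\begin{lemma}\label{lem:piece}
Let $G$ be a triangulation of a closed surface of Euler genus $\gamma$, with
$\tw(G)\ge4$. Then $G$ has an induced subgraph $B$ with the following
properties.
\begin{enumerate}
\item[(B1)] $B$ is a $4$-connected triangulation of a closed surface of Euler
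  genus at most $\gamma$, and $\tw(B)=\tw(G)$.
\item[(B2)] $G$ arises from $B$ by gluing to each face $F$ of $B$ a graph
  $G_F$, possibly just the triangle $F$. These graphs meet $B$ exactly in
  their faces and are disjoint outside $B$.
\item[(B3)] There is a face $F_0$ such that no $G_F$ with $F\ne F_0$ has a
  subgraph isomorphic to $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X$ be a minimal vertex separator of a triangulation, with $|X|\le3$.
Every $x\in X$ has neighbors in two components of the rest. The cycle formed
by the neighbors of $x$ therefore meets $X$ at least twice. So $X$ is a
triangle.

Removing the subcomplex spanned by $X$ from the surface leaves a space that
deformation retracts onto the subcomplex spanned by the other vertices. Hence
this subcomplex separates the surface, and in particular $X$ is not a face.
We cut the surface along $X$ and close each side by a new face. This gives
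two smaller triangulations, of Euler genus at most $\gamma$, whose graphs are
glued along $X$.

Repeat this step as long as possible. We obtain a tree of \emph{pieces}, each
of which is $K_4$ or $4$-connected. Neighboring pieces are glued along a
common face, and every face is used for at most one gluing. The treewidth of
$G$ is the largest treewidth of a piece, and every $4$-connected subgraph of
$G$ lies in a single piece.

Root the tree. Call a piece \emph{extremal} if it has treewidth $\tw(G)$ and,
subject to this, as many edges as possible. Let $B$ be an extremal piece
farthest from the root. Let $F_0$ be the face by which $B$ is glued to its
parent, or any face if $B$ is the root. For a face $F$ of $B$, let $G_F$
consist of $F$ and all pieces in the part of the tree attached there. Then
(B1) and (B2) hold. Any piece that contains a copy of $B$ is extremal, so it
is not a proper descendant of $B$. This gives (B3).
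\end{proof}

\begin{lemma}\label{lem:flatgrid}
For every $\gamma$ there is a constant $c$ with the following property. If
$B$ is a $4$-connected triangulation of a closed surface of Euler genus at
most $\gamma$ and $\tw(B)\ge cm$, then the flat part of $B$ has the
$(m\times m)$-grid as an induced minor.
\end{lemma}

\begin{proof}
Put $r=3m+4$ and $n=(\gamma+1)(r+1)$. Graphs of Euler genus at most $\gamma$
exclude a fixed minor. So by Theorem~\ref{thm:linear}, for a suitable $c$,
the graph $B$ has the $(n\times n)$-grid as a minor.

Contract a spanning tree of each branch set within the surface, and keep all
other vertices and edges in the drawing. By Theorem~\ref{thm:disc}, some
$(r\times r)$-subgrid is now drawn in a closed disc bounded by its boundary
cycle. Index its branch sets by $[r]^2$. The subgrid becomes $3$-connected
when we add a vertex adjacent to its whole boundary cycle. Hence its faces in
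the disc are the unit squares.

It follows that an edge leaving the branch set at a position in $[2,r-1]^2$
stays in one of the four squares at that position. Thus two such branch sets
can be adjacent only if their positions differ by at most one in each
coordinate.

Let $v$ lie in a branch set with position in $[3,r-2]^2$, and consider a
triangle of $B$ through $v$. After the contraction, its vertices lie in the
interior of the disc, and hence so do its edges. The triangle is therefore
contractible, and it bounds a disc in the original surface. If it were not a
face, there would be vertices on both sides of it, contrary to
$4$-connectivity. So $v$ is flat.

Finally, for $i,j\in[m]$ unite the branch sets at $(3i+1,3j+1)$ and at its
four grid neighbors. All these positions lie in $[3,r-2]^2$. Each union is
connected, and two unions are adjacent exactly if their index pairs are
adjacent in the $(m\times m)$-grid.
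\end{proof}

\begin{proposition}\label{prop:surface}
For every $\gamma$ there is a constant $c$ with the following property. Let
$k\ge2$, and let $G$ be a triangulation of a closed surface of Euler genus at
most $\gamma$ with $\tw(G)\ge ck$. After a computation that depends only on
$G$ and $k$, we can transform every $N$-vertex graph $H$ in time
$|G|^{O(1)}N^4$ into a graph $P^+$ with at most $|G|^{O(1)}N^2$ vertices,
such that $G$ embeds into $P^+$ if and only if $H$ has a $k$-clique.
\end{proposition}

\begin{proof}
Take $B$, $F_0$ and the graphs $G_F$ from Lemma~\ref{lem:piece}, and let
$\Sigma$ be the set of faces of $B$. By Lemmas~\ref{lem:flatgrid}
and~\ref{lem:lattice}, for a suitable $c$ there is a $k$-lattice $S$ of
$(B,\Sigma)$ disjoint from $F_0$. All these objects can be found by
exhaustive search.

Let $P=P(B,\Sigma,S,H)$. For every face $F$ of $B$ and every triangle of $P$
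over $F$, glue a new copy of $G_F$ to that triangle. The result is $P^+$. A
triangle over $F$ is determined by at most one label, so there are at most
$N^2$ of them. This gives the bounds on size and time. Note that there is
exactly one triangle over $F_0$.

If $H$ has a $k$-clique, embed $B$ into $P$ by Lemma~\ref{lem:complete}. Each
face $F$ is mapped to a triangle over $F$. By (B2), the copies of $G_F$ glued
to these triangles complete an embedding of $G$.

Conversely, suppose that $G$ embeds into $P^+$. Then $P^+$ has at least as
many subgraphs isomorphic to $B$ as $G$ has. As $B$ is $4$-connected, each of
them lies in $P$ or in one of the glued graphs. By (B3), the only glued graph
that can contain any is the single copy of $G_{F_0}$. It contains fewer of
them than $G$ does, because it does not contain $B$ itself. So $P$ has a
subgraph isomorphic to $B$.

The faces of this subgraph form a pseudomanifold in $P$ with $|\Sigma|$
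facets and $|V(B)|$ vertices. But $P$ has only $|V(B)|-|S|$ fixed vertices.
By Proposition~\ref{prop:sound}, $H$ has a $k$-clique.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}~(i)]
Given an instance $(H,k)$ of the clique problem, enumerate $\cls K$ until a
graph of treewidth at least $ck$ appears, and apply
Proposition~\ref{prop:surface}. This is an fpt-reduction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
Fix $G$ and put $k=\lfloor t/c\rfloor$, so that $t\le2ck$ for large $t$. By
Proposition~\ref{prop:surface}, an algorithm for $G$ with running time
$O(n^{\delta t})$ detects $k$-cliques in time $O(N^4+N^{4\delta ck})$. For
small $\delta$ and large $t$, this contradicts ETH.

For circuits, we build $P^+$ on the vertex set that it has when $H$ is
complete, and leave the absent vertices isolated. This does not affect the
answer, since $G$ is connected. Whether a vertex is present depends on at
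most one edge of $H$. Hence every edge of $P^+$ is a constant or a
conjunction of at most two input bits. Circuits of constant depth and size
$O(n^{\delta t})$ for $G$ thus give circuits of constant depth and size
$O(N^4+N^{4\delta ck})$ for $k$-cliques. For small $\delta$ and large $t$,
this contradicts Rossman's bound.
\end{proof}

\section{Conclusions}\label{sec:con}

Among the triangulations of a fixed closed surface, treewidth determines the
complexity of the embedding problem. Under ETH it also determines the
exponent of each pattern up to a constant factor. The proof needs no
information about degrees or distances, because a closed surface cannot use
only a part of the neighborhood of a flat vertex.

The argument uses two hypotheses in an essential way. The first is that the
surface is closed. It gives both Lemma~\ref{lem:fill} and the parity
argument, so triangulated discs are not covered. The second is that the faces
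are triangles. Two copies of a vertex with two fixed neighbors form a
$4$-cycle that collapses under the projection, so quadrangulations need a
further idea. These two cases are natural next steps towards the
\textbf{Dichotomy Conjecture} for all planar patterns. It would also be
interesting to remove the assumption of bounded degree or an excluded minor
from Theorem~\ref{thm:main}~(ii). We used it only to find large grids as
induced minors.

\end{document}
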